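\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{ass}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}

\begin{document}
\title[Recurrence of decay-surge models]{On the Harris recurrence of decay-surge population models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A decay-surge process decreases along a deterministic flow and jumps upwards at a state-dependent rate. For separable jump kernels, Goncalves, Huillet and L\"ocherbach characterized its Harris recurrence by means of a scale function and identified its invariant measure. We give a short, self-contained proof of their theorem. A single gambler's ruin computation, for the alternating sequence of peaks and troughs of the path, yields both the recurrence criterion and the invariant density. No Lyapunov function, minorization or duality is needed, and state $0$ may be accessible or not.

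\medskip
\noindent\textbf{AMS Classification 2020:} 60J76, 60J25, 92D25.
\end{abstract}
\maketitle

\section{Introduction}

This note is about the long-time behavior of a population that shrinks deterministically and is replenished by random bursts of immigration. The same dynamics describe the content of a dam or the workload of a queue. In that language, Harrison and Resnick (1976) and (1978) obtained exit probabilities, stationary laws and a recurrence classification for compound Poisson inputs. Bekker et al.\ (2004) treated state-dependent arrival rates by level crossing arguments.

We work with the model of Goncalves, Huillet and L\"ocherbach \cite{DS}. In state $x$, the population size $X_t$ decays at speed $\alpha(x)$ and jumps at rate $\beta(x)$. The jump kernel is \emph{separable}: a jump from $x$ lands above $y\ge x$ with probability $k(y)/k(x)$. Put $\gamma=\beta/\alpha$ and
\begin{equation}\label{eq:s}
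\Gamma(x)=\int_1^x\gamma(y)\,dy,\qquad s(x)=\int_1^x\frac{\gamma(y)e^{-\Gamma(y)}}{k(y)}\,dy .
\end{equation}
The main theorem of \cite{DS} supposes that $\beta(0)>0$, $k(0)<\infty$ and $\Gamma(\infty)=\infty$. It asserts that $X$ is {\bf Harris recurrent} if $s(\infty)=\infty$, and that its unique invariant measure is then the {\bf speed measure}, with density $ke^\Gamma/\alpha$. The introduction of \cite{DS} states this as an equivalence, in the setting $\Gamma(0)=-\infty$.

The proof in \cite{DS}, which is the only one we know of, turns $s$ into a Lyapunov function, builds a Doeblin lower bound by coupling, and applies the criteria of Meyn and Tweedie (1993) for non-explosion and recurrence. The invariant density is imported, by duality, from the growth-collapse model of \cite{GC}.

Our proof uses the product rule, a bounded discrete-time martingale and the strong Markov property. Write $m=ke^\Gamma$ and $\sigma=s+1/m$. The steps are the following.
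\begin{enumerate}
\item[1.] Evaluating $s$ at the peaks of the path and $\sigma$ at its troughs gives a {\bf martingale}, hence the exit probabilities of an interval $[a,b]$ (Proposition \ref{prop:exit}).
\item[2.] Letting $b\to\infty$ in these probabilities decides whether every positive level is visited (Proposition \ref{prop:visit}).
\item[3.] Evaluating them at the two ends of $[a,b]$ shows that the mean number of visits to $y$ between two visits to $1$ is $m(y)/m(1)$ (Proposition \ref{prop:count}). Each visit spends the time $dy/\alpha(y)$ in $dy$, and this is the speed density.
\item[4.] Cutting the path at its visits to $1$ gives non-explosion, Harris recurrence and the unique invariant measure (Theorem \ref{theo:harris}).
\end{enumerate}
We thus obtain the whole theorem, with its converse. The argument needs neither $\Gamma(\infty)=\infty$ nor the differentiability of $k$ used for the Doeblin bound in \cite{DS}. It also covers $\Gamma(0)>-\infty$, where the invariant measure has an additional atom at $0$.

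Several ingredients have close antecedents. The function $s$ is that of \cite{DS}. An exit formula with a boundary correction like our $1/m$ appears in \cite{GC} for growth-collapse processes, together with regeneration at an accessible state $0$. Kella and Stadje (2001) used martingales for dams with exponential jumps, and one function per direction of motion is customary for telegraph processes, see e.g.\ Ratanov (2025). The path of $X$ can be read as the contour of a tree, as in Lambert (2010) and Cloez and Henry (2018). The condition $\sigma(\infty)=\infty$ then corresponds to the extinction criterion of Kendall (1948). Step 3 imitates the effective conductance identity for reversible chains (Doyle and Snell (1984)), and Step 4 is the textbook cycle argument (Norris (1997), Section 1.7) written in continuous time. None of these results is assumed below. Our contribution is to derive the theorem from the one martingale of Step 1.

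{\bf Organization of the paper.} Section 2 describes the process through its peaks and troughs. Steps 1 to 3 are carried out in Section 3. Section 4 contains Step 4, the theorem and an example.

\section{The model and its embedded chain}

The process $X$ on $[0,\infty)$ is specified by three functions.
\begin{enumerate}
\item[1.] The decay speed $\alpha$ is continuous and positive on $(0,\infty)$. Between jumps, $X$ solves $\dot x=-\alpha(x)$, and it rests at $0$ if it gets there. The flow takes the time $t_a(x)=\int_a^x dy/\alpha(y)$ to go from $x$ down to $a$.
\item[2.] The jump rate $\beta$ is continuous and positive on $(0,\infty)$, and equals $\beta(0)$ at $0$. We allow $\beta(0)=\infty$. In that case $X$ jumps as soon as it reaches $0$, and $0$ is removed from the state space.
\item[3.] The tail function $k$ of the jump kernel is continuous, positive and non-increasing. Since jumps land at finite positions, $k(\infty)=0$.
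\end{enumerate}
Let $S_0=0$ and let $S_1<S_2<\dots$ be the jump times. Up to $S_\infty=\lim S_n$, $X$ is a piecewise deterministic strong Markov process (Davis (1984)). We write $\P_x$ for its law when $X_0=x$. The following condition is in force throughout.

\begin{ass}\label{ass:0}
$k(0)<\infty$, $\beta(0)>0$, and $\Gamma(0)=-\infty$ or $t_0(1)<\infty$.
\end{ass}

The last requirement is automatic when $\beta$ is continuous at $0$, as it is in the recurrence proof of \cite{DS}. Indeed, in that case $\beta\ge c>0$ on $(0,1]$, so that $c\,t_0(1)\le-\Gamma(0)$.

\subsection{Peaks and troughs}
Put $G=e^\Gamma$, so that $m=kG$. The function $G$ is continuous and strictly increasing on $[0,\infty)$, and $G(0)=0$ if and only if $\Gamma(0)=-\infty$.

We call the piece of path between $S_n$ and $S_{n+1}$ a \emph{descent}. It leads from the \emph{peak} $Z_n=X_{S_n}$ to the \emph{trough} $W_n$ from which the next jump takes off. The flow goes from $x$ down to $z$ without a jump with probability $\exp(-\int_z^x\gamma)$. Hence, for $0\le z\le x$ and $y\ge z$,
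\begin{equation}\label{eq:chain}
\P(W_n\le z\mid Z_n=x)=\frac{G(z)}{G(x)},\qquad
\P(Z_{n+1}>y\mid W_n=z)=\frac{k(y)}{k(z)},
\end{equation}
with $W_n=0$ if $Z_n=0$. By Assumption \ref{ass:0}, every descent lasts a finite time: either $W_n>0$, or the process reaches $0$ in finite time and waits there for an exponential time of mean $1/\beta(0)$. So $Z_0,W_0,Z_1,W_1,\dots$ is an infinite Markov sequence, whether or not $X$ explodes. It can be started from $Z_0=0$ even if $\beta(0)=\infty$.

A descent \emph{visits} $y$ if $W_n\le y\le Z_n$. The laws \eqref{eq:chain} have no atom in $(0,\infty)$. Therefore the visits to a given $y>0$ are almost surely the times $t<S_\infty$ at which $X_t=y$. After a visit to $y$, the process continues as under $\P_y$. Notice that it cannot pass from above a level to below it without visiting it.

\begin{lemma}\label{lem:up}
Let $b\ge0$. Almost surely, infinitely many jumps land above $b$. If $X_0\le b$, the landing point of the first of them has the law of that of a jump from $b$.
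\end{lemma}

\begin{proof}
Whatever the past, each jump lands above $b$ with probability at least $k(b)/k(0)>0$. If $X_0\le b$, the first one to do so takes off from some $z\le b$. By \eqref{eq:chain}, a jump from such a $z$, conditioned to land above $b$, lands above $y\ge b$ with probability $k(y)/k(b)$, which does not depend on $z$.
\end{proof}

\section{Scale function and hitting times}

The functions
\[
s(x)=\int_1^x\frac{dG}{kG^2},\qquad \sigma(x)=s(x)+\frac1{k(x)G(x)}
\]
are finite and continuous wherever $G>0$, including at $0$ if $G(0)>0$. The product rule gives
\begin{equation}\label{eq:key}
d(Gs)=s\,dG+\frac{dG}{kG}=\sigma\,dG,\qquad
d(k\sigma)=d(ks)-\frac{dG}{G^2}=s\,dk .
\end{equation}

\subsection{Exit probabilities}

\begin{proposition}\label{prop:exit}
Let $0\le a<b$ with $G(a)>0$, and let $A$ be the event that a jump lands above $b$ before $a$ is visited. For $a\le x\le b$,
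\begin{equation}\label{eq:exit}
\P_x(A)=\frac{s(x)-s(a)}{\sigma(b)-s(a)} .
\end{equation}
If the process starts instead with a jump from $x$, the same formula holds with $\sigma(x)$ in place of $s(x)$.
\end{proposition}

\begin{proof}
Follow the sequence of peaks and troughs until a descent visits $a$ or a jump lands above $b$. By Lemma \ref{lem:up}, this takes finitely many steps. Give each peak $x$ the value $s(x)$ and each trough $z$ the value $\sigma(z)$, except at the last step. There, the value is $s(a)$ if the descent has visited $a$, and $\sigma(b)$ if the jump has landed above $b$.

By \eqref{eq:chain} and \eqref{eq:key}, the mean value after a descent from $x\in[a,b]$ is
\[
\frac1{G(x)}\Big(G(a)s(a)+\int_a^x\sigma\,dG\Big)=s(x),
\]
and the mean value after a jump from $z\in[a,b]$ is
\[
\frac1{k(z)}\Big(k(b)\sigma(b)-\int_z^b s\,dk\Big)=\sigma(z).
\]
So the values, frozen after the last step, form a bounded martingale. It ends at $\sigma(b)$ on $A$ and at $s(a)$ otherwise. It starts at $s(x)$ if the first move is a descent from $x$, and at $\sigma(x)$ if it is a jump from $x$. Equating initial and final means gives both assertions.
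\end{proof}

\begin{remark}
The term $1/m(b)$ in $\sigma(b)$ is absent from the exit formula stated in \cite{DS} for the case $s(\infty)<\infty$. It cannot be dropped: without it, \eqref{eq:exit} would give $\P_b(A)=1$, whereas the first descent from $b$ visits $a$ with probability $G(a)/G(b)>0$.
\end{remark}

\subsection{Visits to a level}
Recurrence will turn out to be equivalent to the following condition.

\begin{ass}\label{ass:R}
$s(\infty)=\infty$ or $\Gamma(\infty)<\infty$.
\end{ass}

\begin{proposition}\label{prop:visit}
Under Assumption \ref{ass:R}, from any starting point, each level $a>0$ is almost surely visited infinitely often. If Assumption \ref{ass:R} fails, then $\P_x(a\text{ is never visited})>0$ for all $0<a<x$.
\end{proposition}

\begin{proof}
Let $0<a<x$. A visit to $a$ is preceded by only finitely many peaks. So letting $b\uparrow\infty$ in \eqref{eq:exit} gives
\[
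\P_x(a\text{ is never visited})=\lim_{b\to\infty}\frac{s(x)-s(a)}{\sigma(b)-s(a)} .
\]
Under Assumption \ref{ass:R}, $\sigma(b)\to\infty$, because either $s(b)\to\infty$ or $k(b)G(b)\to0$. Thus $a$ is almost surely visited from every $x>a$. By Lemma \ref{lem:up} the process is above $a$ infinitely often, and the first assertion follows.

If Assumption \ref{ass:R} fails, then $G(\infty)=\infty$ and, $k$ being non-increasing,
\[
\frac1{k(b)G(b)}=\frac1{k(b)}\int_b^\infty\frac{dG}{G^2}\le s(\infty)-s(b).
\]
Hence $\sigma(b)\le s(\infty)<\infty$, and the above limit is positive.
\end{proof}

Under Assumption \ref{ass:R}, let $R=\inf\{t>0:X_t=1\}$. The path on $[0,R)$ under $\P_1$ is called a \emph{cycle}.

\begin{proposition}\label{prop:count}
Under Assumption \ref{ass:R}, the mean number of visits to $y\ge0$ during a cycle is $m(y)/m(1)$.
\end{proposition}

\begin{proof}
Let $p(u,v)$ be the probability, starting from $u$, of visiting $v$ before visiting $u$ again. Take $a<b$ with $G(a)>0$, and put $D=\sigma(b)-s(a)$. A jump above $b$ is necessary for a new visit to $b$. By Proposition \ref{prop:visit} it is also sufficient, and that visit precedes the next visit to $a$. Consequently,
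\[
p(b,a)=1-\P_b(A)=\frac{\sigma(b)-s(b)}{D}=\frac1{m(b)D}.
\]
Starting from $a$, no further visit to $a$ or $b$ occurs until a jump lands above $a$. By Lemma \ref{lem:up}, this jump lands like a jump from $a$. The second part of Proposition \ref{prop:exit} therefore gives
\[
p(a,b)=\frac{\sigma(a)-s(a)}{D}=\frac1{m(a)D}.
\]
We have shown that $m(a)p(a,b)=m(b)p(b,a)>0$.

Now let $y\ne1$ with $G(y)>0$. The cycle visits $y$ with probability $p(1,y)$. If it does, the number of visits is geometric with mean $1/p(y,1)$. The mean number of visits is thus $p(1,y)/p(y,1)=m(y)/m(1)$. The two remaining cases are clear: the cycle visits $1$ once, and it never visits $0$ if $G(0)=0$.
\end{proof}

\section{Non-explosion and recurrence}

We say that $X$ is \emph{Harris recurrent} if it does not explode and if there is a non-zero $\sigma$-finite measure $\varphi$ such that $\varphi(B)>0$ implies $\int_0^\infty\mathbf 1_B(X_t)\,dt=\infty$ almost surely, from every starting point. An \emph{invariant measure} is a non-zero $\sigma$-finite measure $\nu$ with $\nu P_t=\nu$ for all $t\geq 0$, where $P_t$ is the semigroup of $X$. Define the speed measure by
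\begin{equation}\label{eq:pi}
\pi(dy)=\frac{k(y)e^{\Gamma(y)}}{\alpha(y)}\,\mathbf 1_{\{y>0\}}\,dy+\frac{k(0)e^{\Gamma(0)}}{\beta(0)}\,\delta_0(dy).
\end{equation}
The second term vanishes if $\Gamma(0)=-\infty$ or $\beta(0)=\infty$.

\begin{theorem}\label{theo:harris}
Grant Assumption \ref{ass:0}. The process is Harris recurrent if and only if $s(\infty)=\infty$ or $\Gamma(\infty)<\infty$. In this case, $\pi$ is its unique invariant measure, up to constant multiples.

In particular, when $\Gamma(\infty)=\infty$, Harris recurrence is equivalent to $s(\infty)=\infty$.
\end{theorem}

\begin{proof}
Suppose that Assumption \ref{ass:R} fails. Any non-zero measure charges some interval $[0,a]$ with $a>0$. By Proposition \ref{prop:visit}, the process started from $x>a$ avoids this interval with positive probability. So it is not Harris recurrent.

From now on, suppose that Assumption \ref{ass:R} holds.

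{\bf Recurrence.} By Proposition \ref{prop:visit} and the strong Markov property, the path from any starting point consists of an initial piece followed by infinitely many i.i.d.\ cycles. Each of these pieces has finite length and finitely many jumps. The cycle lengths are i.i.d.\ and positive, so their sum is infinite, and $S_\infty=\infty$.

A descent spends the time $dy/\alpha(y)$ in $dy$ at each level $y>0$ that it visits, and a visit to $0$ lasts $1/\beta(0)$ on average. By Proposition \ref{prop:count} and Tonelli's theorem, for measurable $f\ge0$,
\begin{equation}\label{eq:mu}
\mu(f):=\E_1\int_0^Rf(X_t)\,dt=\frac{\pi(f)}{m(1)} .
\end{equation}
If $\pi(B)>0$, the times spent in $B$ by the successive cycles are thus i.i.d.\ with positive mean, and their sum is infinite. This is Harris recurrence.

{\bf Invariance.} For bounded $f\ge0$, the Markov property gives $\mu(P_tf)=\E_1\int_t^{R+t}f(X_u)\,du$. Therefore
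\[
\mu(P_tf)+\E_1\int_0^tf(X_u)\,du=\mu(f)+\E_1\int_R^{R+t}f(X_u)\,du .
\]
The two expectations are finite, and they are equal because $X_R=1$. So $\mu$ is invariant, and hence so is $\pi$.

{\bf Uniqueness.} Let $\nu$ be an invariant measure. Let $T_1<T_2<\dots$ be the positive times at which $X=1$, and let $N_t$ be their number in $(0,t]$. By invariance, the non-decreasing function $t\mapsto\E_\nu N_t$ is additive. It therefore equals $ct$ for some $c\in[0,\infty]$, and $c>0$ because $N_t\to\infty$. For $\lambda>0$, it follows that
\[
\lambda\,\E_\nu\sum_ie^{-\lambda T_i}=\lambda^2\int_0^\infty e^{-\lambda t}\,\E_\nu N_t\,dt=c .
\]
Discarding the path before $T_1$ and cutting the rest into cycles, we get for $f\ge0$
\[
\nu(f)=\lambda\,\E_\nu\int_0^\infty e^{-\lambda t}f(X_t)\,dt\ \ge\ c\,\E_1\int_0^Re^{-\lambda t}f(X_t)\,dt .
\]
Letting $\lambda\downarrow0$ shows that \emph{every invariant measure dominates a positive multiple of $\mu$.} Since $\nu$ is $\sigma$-finite and $\mu\neq0$, there is a largest constant $c_*<\infty$ with $\nu\ge c_*\mu$. If the measure $\nu-c_*\mu$ were non-zero, it would be invariant and would dominate a positive multiple of $\mu$, contradicting the choice of $c_*$. Hence $\nu=c_*\mu$.
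\end{proof}

\begin{remark}
By \eqref{eq:mu} with $f=1$, the mean return time is $\E_1R=\pi([0,\infty))/k(1)$. It is finite exactly when $\pi$ can be normalized, which is the positive recurrent case.
\end{remark}

When $\Gamma(0)=-\infty$, \eqref{eq:pi} is the measure given in \cite{DS}. This condition is not repeated in the statement of the theorem in Section 4 of that paper. Without it, the atom in \eqref{eq:pi} has to be included, as a classical case shows.

\begin{example}
Take $\alpha=1$, $\beta=\rho>0$ and $k(x)=e^{-x}$, so that $X$ is the workload of an $M/M/1$ queue. Then $s'(x)$ is proportional to $e^{(1-\rho)x}$, and $X$ is Harris recurrent if and only if $\rho\le1$. The measure $\pi$ is proportional to $\delta_0+\rho e^{-(1-\rho)y}dy$. For $\rho<1$, its normalized atom is the familiar idle probability $1-\rho$.
\end{example}

\end{document}
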